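\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp Prodi--Serrin uniqueness for Nernst--Planck fluids]{Energy Equality and the Sharp Threshold for Prodi--Serrin Uniqueness in Nernst--Planck Fluid Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

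\begin{abstract}
We consider the Nernst--Planck equations coupled to an incompressible fluid on the three-dimensional torus, in the class of weak solutions controlled by the free energy alone. First, for two ionic species with arbitrary valences and diffusivities and initial concentrations in $L^{6/5}$, we prove that Onsager's condition on the velocity implies the energy equality. Second, we prove Leray--Hopf uniqueness under the Prodi--Serrin condition in the whole range $3\le q\le\infty$, provided the singular part of the initial concentrations has $L^{3/2,\infty}$ size below a multiple of $(1+\sqrt\kappa)^{-1}$, where $\kappa$ is the electrical coupling constant. All $L^{3/2}$ data qualify. Both results hold for any number of species under an integrability condition on the concentrations. Third, we show that the threshold is sharp up to a constant factor when $\kappa$ is large. A fluid at rest, with a concentration $C\kappa^{-1/2}|x|^{-2}$ near the origin and no external force, generates a continuum of Leray--Hopf solutions whose velocities lie in every Prodi--Serrin class.
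\end{abstract}

\maketitle

\section{Introduction}

An electrolyte with $N\ge2$ ionic species in an incompressible fluid is modelled by the Nernst--Planck equations for the concentrations $c=(c_1,\dots,c_N)$, Poisson's equation for the potential $\Phi$, and the momentum equation for the velocity $u$. On $\T^3=\R^3/\mathbb Z^3$ the system is
\begin{subequations}\label{NP}
\begin{align}
\p_tc_i+u\cdot\nabla c_i&=D_i\nabla\cdot(\nabla c_i+z_ic_i\nabla\Phi),\qquad i=1,\dots,N,\label{NPa}\\
-\Delta\Phi&=\rho=\textstyle\sum_iz_ic_i,\label{NPb}\\
\p_tu+u\cdot\nabla u-\nu\Delta u+\nabla P&=-\kappa\rho\nabla\Phi,\qquad \nabla\cdot u=0.\label{NPc}
\end{align}
\end{subequations}
The diffusivities $D_i$ are positive. The valences $z_i$ are nonzero and labelled so that $z_1>0>z_2$. The dielectric constant has been scaled out, and $\kappa>0$ is its product with the thermal energy. We speak of the Nernst--Planck--Euler (NPE) system if $\nu=0$ and of the Nernst--Planck--Navier--Stokes (NPNS) system if $\nu>0$.

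Global weak solutions of NPNS were constructed in \cite{Schmuck,FS}, and the two-dimensional theory is developed in \cite{CI,IS}. In three dimensions, Constantin, Ignatova and Lee \cite{CIL} proved that solutions stay regular as long as the velocity does, for two species or for species with equal diffusivities and valences $\pm1$. They point out that the general problem is open even without a fluid. Earlier uniqueness results for two species include \cite{FG,ZF}. For the two-dimensional system without fluid, J\"ungel, Nguyen and Sun \cite{JNS} recently proved uniqueness in the class of finite entropy and Fisher information.

Smooth solutions of \eqref{NP} satisfy
\begin{equation}\label{EE}
\mathcal E(t)+\int_0^t\mathcal D\,ds=\mathcal E(0),
\end{equation}
where $\mathcal E=\frac12\|u\|_{L^2}^2+\kappa\mathcal F$, $\mathcal D=\nu\|\nabla u\|_{L^2}^2+\kappa\mathcal D_{\rm ion}$, and
\[
\mathcal F=\sum_i\int c_i\log c_i\,dx+\frac12\|\nabla\Phi\|_{L^2}^2,\qquad
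\mathcal D_{\rm ion}=\sum_iD_i\big\|2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\nabla\Phi\big\|_{L^2}^2 .
\]
For general $N$, the known global weak solutions rest on this law. It gives only an $L\log L$ bound on the concentrations, whereas the Lebesgue space that is invariant under the scaling of \eqref{NP} is $L^{3/2}$.

For the fluid alone, weak Euler solutions conserve energy above the Onsager regularity $1/3$ \cite{CET,CCFS} and may fail to do so below it \cite{Isett}. Leray--Hopf solutions of the Navier--Stokes equations are unique if one of them lies in $L^p_tL^q_x$ with $2/p+3/q=1$; see \cite{Prodi,Serrin} for $q>3$ and \cite{KS} for $q=3$. Hu, Lin and Peng \cite{HLP} carried these principles over to \eqref{NP} with $N=2$, $z_1=-z_2=1$ and $D_1=D_2$. Their solutions are assumed to satisfy the subcritical bound $c\in L^\infty_tL^2_x$. In that class they prove an Onsager-type energy equality and Prodi--Serrin uniqueness for $q>3$. They obtain non-negativity and parabolic regularity under further hypotheses on the concentrations. This raises the question whether the conditions on the velocity suffice in the class given by \eqref{EE} and, if not, how singular the ions may be.

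Our answers are as follows. First, for two species with arbitrary coefficients, Onsager's condition implies \eqref{EE} for every finite-energy solution with $c_0\in L^{6/5}$. This is the largest Lebesgue space on which the electrostatic energy is finite. For general $N$ it suffices that $c\in L^3_tL^{9/5}_x$; see Theorem \ref{T:Onsager}. Theorem \ref{T:parabolic} removes the extra hypotheses on the concentrations from the non-negativity and parabolicity results of \cite{HLP}.

Second, Theorem \ref{T:unique} gives Prodi--Serrin uniqueness among all finite-energy Leray--Hopf solutions, including the endpoint $q=3$, when
\begin{equation}\label{threshold}
\max_i\ \limsup_{k\to\infty}\ k\,|\{c_{i,0}>k\}|^{2/3}<\frac{\delta_*}{1+\sqrt\kappa}.
\end{equation}
Here $\delta_*>0$ depends only on $N,z_i,D_i,\nu$. The left side vanishes for $c_0\in L^{3/2}$. For two species there is no other assumption on the ions. For general $N$ the same is true on an initial time interval, and uniqueness is global if one of the two solutions has $c\in L^\infty_tL^{3/2}_x$.

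Third, Theorem \ref{T:nonunique} shows that the Prodi--Serrin criterion is \emph{false} for general finite-energy data. For every choice of $N,z_i,D_i,\nu$ and all large $\kappa$, it fails for a datum with $u_0=0$ for which the left side of \eqref{threshold} is a constant times $\kappa^{-1/2}$. So both the exponent $3/2$ and the order $\kappa^{-1/2}$ are optimal. The proof follows the program of Jia and \v Sver\'ak \cite{JS}, which was carried out for the forced Navier--Stokes equations in \cite{ABC,ABCglue} and, with computer assistance, for the unforced ones in \cite{HWY}; see \cite{LP} for the Keller--Segel system. For the Navier--Stokes equations, such solutions necessarily lie outside the Prodi--Serrin classes. Ours lie inside all of them, because the unstable state is a radial cloud of charge in a fluid at rest.

Two questions remain open. For $N\ge3$ we cannot remove the hypothesis on $c$ at later times, which is tied to the regularity problem mentioned above. Also, the counterexample requires $\kappa$ to be large, and we do not know whether one exists for every $\kappa$, in particular under the normalization $\kappa=D_i=\nu=1$ used in \cite{HLP}.

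Section \ref{S:prelim} defines the solutions and proves estimates for the ions in a rough velocity field. Section \ref{S:Euler} treats the energy equality, Section \ref{S:NS} uniqueness, and Section \ref{S:non} the counterexample.

\section{Preliminaries}\label{S:prelim}

\subsection{Besov and Lorentz spaces}
We write $\|\cdot\|_r$ and $\|\cdot\|_{r,s}$ for the Lebesgue and Lorentz norms in space, and $L^pL^q$ for $L^p_tL^q_x$. The Leray projector is $\PP$, and $(-\Delta)^{-1}$ annihilates constants on $\T^3$. The Littlewood--Paley blocks and low-frequency cut-offs are $\Delta_j$ and $S_j$, and $\|u\|_{B^{1/3}_{3,\infty}}=\sup_j2^{j/3}\|\Delta_ju\|_3$; see \cite{BCD}. We use the embeddings
\[
H^1\subset L^{6,2},\qquad W^{1,9/5}\subset L^{9/2,9/5},\qquad B^{1/3}_{3,\infty}\subset L^{9/2,\infty}.
\]
With H\"older's inequality in Lorentz spaces they give
\begin{gather}
\int|fgg'|\,dx\les\|f\|_{3/2,\infty}\|g\|_{H^1}\|g'\|_{H^1},\label{H1}\\
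\|f\,\nabla(-\Delta)^{-1}g\|_{9/7,1}\les\|f\|_{9/5}\|g\|_{9/5}.\label{H2}
\end{gather}
Recall that the dual of $L^{9/7,1}$ is $L^{9/2,\infty}$. For a function $f(t,x)$ and a time interval $I$, set
\[
[f]_{r,I}=\limsup_{k\to\infty}\ \sup_{t\in I}\ k\,|\{|f(t)|>k\}|^{1/r}.
\]
This is the size of $f$ in $L^\infty(I;L^{r,\infty})$ modulo bounded functions. We abbreviate $[c]_I=\max_i[c_i]_{3/2,I}$ and $[c(s)]=[c]_{\{s\}}$. Suppose that $[f]_{3/2,I}<\eta$ and $[v]_{3,I}<\eta$. Splitting off the bounded parts and using \eqref{H1}, we find $M<\infty$ such that, on $I$ and for all $g\in H^1$,
\begin{equation}\label{form}
\int|f|g^2dx\le C\eta\|\nabla g\|_2^2+M\|g\|_2^2,\qquad \|vg\|_2^2\le C\eta^2\|\nabla g\|_2^2+M\|g\|_2^2 .
\end{equation}
Moreover $[\nabla(-\Delta)^{-1}f]_{3,I}\le C\eta$, by the Hardy--Littlewood--Sobolev inequality. These constants $C$ are absolute.

\subsection{Finite-energy solutions}
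Initial data have \emph{finite energy} if $u_0\in L^2$ is divergence-free, $c_{i,0}\ge0$, $c_{i,0}\log c_{i,0}\in L^1$, $\int\rho_0\,dx=0$ and $\nabla\Phi_0\in L^2$.

\begin{Definition}\label{D:sol}
A \emph{finite-energy solution} on $[0,T]$ is a distributional solution $(u,c)$ of \eqref{NP}, with finite-energy data, such that $c_i\ge0$,
\[
c_i\in C_w([0,T];L^1),\quad u,\nabla\Phi\in C_w([0,T];L^2),\quad \sqrt{c_i}\in L^2H^1,\quad\sqrt{c_i}\,\nabla\Phi\in L^2L^2,
\]
and $u\in L^2H^1$ if $\nu>0$. It is a \emph{Leray--Hopf solution} if $\nu>0$ and \eqref{EE} holds with $\le$ for all $t\in[0,T]$.
\end{Definition}

The mass of each species is conserved, and $c_i\in L^\infty L^1\cap L^1L^3$. Hence all products in \eqref{NP}, written in divergence form, are integrable. For a.e.\ $t$ we have $\|\rho\|_2^2=\sum_iz_i\int\nabla c_i\cdot\nabla\Phi\,dx$, so $\nabla\Phi\in L^2H^1$. Interpolation with $L^1L^3$ gives
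\begin{equation}\label{interp}
c\in L^\infty L^{3/2,\infty}\ \Longrightarrow\ c\in L^3L^{9/5}\ \Longrightarrow\ c\in L^2L^2 .
\end{equation}

\subsection{Estimates for the ions}
In this subsection $(u,c)$ is a finite-energy solution with $u\in L^2L^3$. This holds automatically if $\nu>0$, and also under Onsager's condition. Put $n_i=|z_i|c_i$ and, for $k>0$,
\[
\beta_k(r)=\big(r\log(r/k)-r+k\big)\one_{\{r>k\}}.
\]
The first lemma is a renormalization result in the spirit of \cite{DL}. The usual commutator estimate does not apply, since $c$ is not known to be square integrable.

\begin{Lemma}\label{L:renorm}
The functions $\int\beta_k(n_i)\,dx$ and $\int c_i\log c_i\,dx$ are absolutely continuous on $[0,T]$, and
\begin{align}
\frac d{dt}\int\beta_k(n_i)\,dx&=-D_i\int_{\{n_i>k\}}\big(4|\nabla\sqrt{n_i}|^2+z_i\nabla n_i\cdot\nabla\Phi\big)dx,\label{renorm}\\
\frac d{dt}\int c_i\log c_i\,dx&=-D_i\int\big(4|\nabla\sqrt{c_i}|^2+z_i\nabla c_i\cdot\nabla\Phi\big)dx.\label{entropy}
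\end{align}
\end{Lemma}

\begin{proof}
Drop the index $i$, write $n=f^2$, and assume that $n$ has positive mass. Let $\zeta$ be the probability density on $\R^3$ proportional to $\exp(-\sqrt{1+|x|^2})$, and let $g^\delta=\delta^{-3}\zeta(\cdot/\delta)*g$. Then $n^\delta>0$ and $|\nabla n^\delta|\le n^\delta/\delta$. Take $\beta\in C^2$ with $\beta''$ supported in $[0,K]$. With $J=\nabla n+zn\nabla\Phi$,
\begin{equation}\label{moll}
\int\beta(n^\delta)\,dx\Big|_0^t=\int_0^t\!\!\int\beta''(n^\delta)\nabla n^\delta\cdot\big((un)^\delta-DJ^\delta\big)dx\,ds .
\end{equation}
If $h\in L^2L^2$ vanishes on $\{f=0\}$, then $(fh)^\delta/\sqrt{n^\delta}\to h$ in $L^2L^2$. Indeed, its square is dominated by $(|h|^2)^\delta$, which converges in $L^1$, and it converges to $h$ almost everywhere. We apply this to $h=\nabla f$ and $h=f\nabla\Phi$. Since $n^\delta\beta''(n^\delta)$ is bounded, the term with $J$ in \eqref{moll} converges to $-D\iint\beta''(n)\nabla n\cdot J$. If $v$ is bounded and divergence-free, the choice $h=fv$ gives
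\[
\iint\beta''(n^\delta)\nabla n^\delta\cdot(vn)^\delta\longrightarrow\iint n\beta''(n)\nabla n\cdot v=0.
\]
Such fields are dense among the divergence-free fields in $L^2L^3$. The transport term in \eqref{moll} therefore tends to zero once we prove, uniformly in $\delta$, that
\begin{equation}\label{bil}
\int_{\{n^\delta\le K\}}|\nabla n^\delta|\,(|v|n)^\delta\,dx\le C_K\|v\|_3\|\nabla f\|_2 .
\end{equation}

Let $V_m(x)$, $F_m(x)$ and $G_m(x)$ be the $L^3$ average of $|v|$, the $L^6$ average of $f$ and the $L^2$ average of $|\nabla f|$ over the ball $B_{m\delta}(x)$. Suppose that $n^\delta(x)\le K$. The mean of $f$ over $B_\delta(x)$ is then at most $C\sqrt K$, so the Sobolev--Poincar\'e inequality gives $F_m\les\sqrt K+m^{3/2}\delta G_m$. Since $\zeta\les\sum_{m\ge1}e^{-m}\one_{B_m}$, the Cauchy--Schwarz and H\"older inequalities give
\[
(|v|n)^\delta\le\sqrt K\big((|v|^2f^2)^\delta\big)^{1/2}\le C_K\sum_{m\ge1}m^3e^{-m/2}\,V_m(1+\delta G_m).
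\]
At the same point, $|\nabla n^\delta|\le\min\{K/\delta,\,2\sqrt K\,G\}$, where $G^2=(|\nabla f|^2)^\delta$. The integrand in \eqref{bil} is thus at most $C_K\sum_mm^3e^{-m/2}V_m(G+G_m)$. This proves \eqref{bil}, because $\|V_m\|_2\le\|v\|_3$ and $\|G\|_2=\|G_m\|_2=\|\nabla f\|_2$.

We conclude that $\int\beta(n)\,dx|_0^t=-D\iint\beta''(n)\nabla n\cdot J$ for every $t$. Now normalize $\beta(0)=\beta'(0)=0$ and let $\beta''$ increase to $r^{-1}\one_{\{r>k\}}$. Monotone and dominated convergence give \eqref{renorm}. Finally, $\beta_k(r)+r(1+\log k)-k\to r\log r$ uniformly as $k\to0$. With conservation of mass this gives \eqref{entropy}.
\end{proof}

Set $H_k=\sum_i(D_i|z_i|)^{-1}\int\beta_k(n_i)\,dx$ and $s_i=\operatorname{sgn}z_i$. Summing \eqref{renorm} and integrating by parts at a.e.\ time, we obtain
\begin{equation}\label{level}
H_k'+\sum_i\frac4{|z_i|}\big\|\nabla(\sqrt{n_i}-\sqrt k)_+\big\|_2^2=-\int\rho\sum_is_i(n_i-k)_+\,dx .
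\end{equation}
If $N=2$, then $\rho=n_1-n_2$ and the right side is non-positive. This is the familiar sign of the two-species system, used for instance in \cite{CIL}. For general $N$ we have $|\sum_is_i(n_i-k)_+-\rho|\le Nk$, and hence
\begin{equation}\label{source}
-\rho\sum_is_i(n_i-k)_+\le(Nk|\rho|-\rho^2)\one_{\{\max_in_i>k\}}\le N^2k^2\one_{\{\max_in_i>k\}}.
\end{equation}
We exploit this by an induction on levels. Truncated entropies are used in a related way for reaction--diffusion systems in \cite{GV}.

\begin{Lemma}\label{L:tail}
There are $\eta_0,C_0>0$, depending only on $N,z_i,D_i$, such that the following hold for $s\in[0,T)$.
\begin{enumerate}
\item[(i)] If $N=2$, then $[c]_{[s,T]}\le C_0[c(s)]$.
\item[(ii)] If $[c(s)]<\eta\le\eta_0$, then $[c]_{[s,s+\tau]\cap[0,T]}\le C_0\eta$ for some $\tau>0$ that depends only on $c(s)$, $\eta$, $N$, $z_i$ and $D_i$.
\end{enumerate}
\end{Lemma}

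\begin{proof}
For any $n\ge0$,
\begin{equation}\label{compare}
2k|\{n>2k\}|\le\int_{\{n>2k\}}n\,dx\les\int\beta_k(n)\,dx=\int_k^\infty\log(r/k)\,|\{n>r\}|\,dr .
\end{equation}
So if $[c(s)]<\eta$, there is $k_0\ge1$ such that $H_k(s)\le\frac12mk^{-1/2}$ for $k\ge k_0$, where $m=C\eta^{3/2}$. By \eqref{compare} again, it suffices to prove that
\begin{equation}\label{induct}
H_k(t)\le mk^{-1/2}\qquad\text{for }k=k_0,2k_0,4k_0,\dots
\end{equation}
on the time interval in question. For $N=2$ this is immediate, since $H_k$ is non-increasing.

For general $N$, \eqref{source} gives $H_{k_0}'\le N^2k_0^2$. Hence \eqref{induct} holds for $k=k_0$ on an interval of length $\tau=m/(2N^2k_0^{5/2})$. Assume that it holds there for some $k$, and put $g_i=(\sqrt{n_i}-\sqrt{2k})_+$. By \eqref{compare},
\[
|\{n_i>2k\}|\le k^{-1}\int_{\{n_i>2k\}}n_i\,dx\le Cmk^{-3/2}\le\tfrac12
\]
if $\eta_0$ is small, so $\|g_i\|_6\les\|\nabla g_i\|_2$. The pointwise bound $\beta_{2k}(n_i)\les g_i^2(n_i/k)^{2/3}$ and H\"older's inequality yield
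\[
\int\beta_{2k}(n_i)\,dx\les\|g_i\|_6^2\Big(k^{-1}\int_{\{n_i>2k\}}n_i\,dx\Big)^{2/3}\les m^{2/3}k^{-1}\|\nabla g_i\|_2^2 .
\]
Therefore \eqref{level} and \eqref{source} give $H_{2k}'+C^{-1}m^{-2/3}kH_{2k}\le Cmk^{1/2}$, and so
\[
H_{2k}(t)\le\max\{H_{2k}(s),\,Cm^{5/3}k^{-1/2}\}\le m(2k)^{-1/2}
\]
if $\eta_0$ is small. This closes the induction.
\end{proof}

\begin{Lemma}\label{L:electro}
Assume on $[s,t]$ that either
\begin{enumerate}
\item[(a)] $c\in L^3L^{9/5}$ and $u\in L^3L^{9/2,\infty}$, or
\item[(b)] $c\in L^\infty L^{3/2,\infty}$ and $u\in L^2H^1$.
\end{enumerate}
Then $\rho u\cdot\nabla\Phi$ is integrable and
\begin{align}
\frac12\|\nabla\Phi\|_2^2\Big|_s^t&=\int_s^t\!\!\int\Big(\rho u-\sum_iD_iz_i(\nabla c_i+z_ic_i\nabla\Phi)\Big)\cdot\nabla\Phi\,dx\,d\tau,\label{electro}\\
\mathcal F\Big|_s^t+\int_s^t\mathcal D_{\rm ion}\,d\tau&=\int_s^t\!\!\int\rho u\cdot\nabla\Phi\,dx\,d\tau.\label{ionic}
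\end{align}
\end{Lemma}

\begin{proof}
In both cases $c\in L^3L^{9/5}\cap L^2L^2$ by \eqref{interp}. Test the equation for $\rho$ with $\Phi'=S_j^2\Phi$, and put $\rho'=S_j^2\rho$. By \eqref{H1} and \eqref{H2},
\begin{gather*}
\Big|\int\nabla c_i\cdot\nabla\Phi'\Big|\le\|c_i\|_2\|\rho'\|_2,\qquad \int c_i|\nabla\Phi||\nabla\Phi'|\les\|c_i\|_{9/5}\|\rho\|_{9/5}\|\rho'\|_{9/5},\\
\int|\rho||u||\nabla\Phi'|\les\min\big\{\|\rho\|_{9/5}\|u\|_{9/2,\infty}\|\rho'\|_{9/5},\ \|\rho\|_{3/2,\infty}\|u\|_{H^1}\|\rho'\|_2\big\}.
\end{gather*}
These bounds are linear in $\rho'$, and $\rho'\to\rho$ in $L^3L^{9/5}\cap L^2L^2$. Letting $j\to\infty$ gives \eqref{electro}. Adding \eqref{entropy} gives \eqref{ionic}.
\end{proof}

\section{Energy equality for the Nernst--Planck--Euler system}\label{S:Euler}

The kinetic energy balance for NPE is
\begin{equation}\label{kinetic}
\frac12\|u\|_2^2\Big|_s^t=-\kappa\int_s^t\!\!\int\rho u\cdot\nabla\Phi\,dx\,d\tau .
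\end{equation}
Together with \eqref{ionic} it gives \eqref{EE}. Together with \eqref{electro} it gives the kinetic--electrostatic identity studied in \cite{HLP}.

\begin{Theorem}\label{T:Onsager}
Let $\nu=0$, and let $(u,c)$ be a finite-energy solution on $[0,T]$ with
\begin{equation}\label{Ons}
u\in L^3(0,T;B^{1/3}_{3,\infty}),\qquad\lim_{j\to\infty}\int_0^T2^j\|\Delta_ju\|_3^3\,dt=0 .
\end{equation}
Assume that either
\begin{enumerate}
\item[(i)] $N=2$ and $c_0\in L^{6/5}$, or
\item[(ii)] $N$ is arbitrary and $c\in L^3(0,T;L^{9/5})$.
\end{enumerate}
Then \eqref{electro}, \eqref{ionic} and \eqref{kinetic} hold for all $0\le s\le t\le T$, and so does the energy equality \eqref{EE}. If $N=2$ and the data are arbitrary, the three identities hold for $0<s\le t\le T$.
\end{Theorem}

The exponent $1/3$ cannot be lowered, as one sees by combining constant concentrations with the Euler flows of \cite{Isett}. The next theorem concerns the distributional solutions of \cite{HLP}, for which neither a sign nor a derivative of $c$ is assumed.

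\begin{Theorem}\label{T:parabolic}
Let $u\in L^2(0,T;L^4)$ be divergence-free, and let $c\in C_w([0,T];L^2)$ solve \eqref{NPa}--\eqref{NPb} in distributions. Then $c\in L^2H^1$ and, for every $i$ and $t$,
\begin{equation}\label{L2id}
\frac12\|c_i\|_2^2\Big|_0^t+D_i\int_0^t\|\nabla c_i\|_2^2\,ds=-\frac{D_iz_i}2\int_0^t\!\!\int\rho c_i^2\,dx\,ds .
\end{equation}
If $c_{i,0}\ge0$, then $c_i\ge0$, $\sqrt{c_i}\in L^2H^1$ and $\sqrt{c_i}\nabla\Phi\in L^2L^2$.
\end{Theorem}

\begin{Remark}
Both $L^3B^{1/3}_{3,\infty}$ and $L^2H^1$ embed in $L^2L^4$. Hence the additional hypotheses in \cite[Theorems 3.6 and 4.7, Corollary 4.9]{HLP} on $c$ and $\nabla\Phi$ are unnecessary. For non-negative data, the solutions in \cite[Theorems 3.5 and 4.3]{HLP} are finite-energy solutions. Adding \eqref{entropy} to the energy inequality of \cite{HLP} gives the one in Definition \ref{D:sol}. So for such data those two theorems are special cases of Theorems \ref{T:Onsager} and \ref{T:unique}.
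\end{Remark}

\subsection{Proof of Theorem \ref{T:Onsager}}
We first show that \eqref{kinetic} holds whenever $\rho\in L^3(s,t;L^{9/5})$. Testing \eqref{NPc} with $S_j^2u$ gives
\[
\frac12\|S_ju\|_2^2\Big|_s^t=\int_s^t\Pi_j\,d\tau-\kappa\int_s^t\!\!\int S_j^2(\rho\nabla\Phi)\cdot u\,dx\,d\tau,\qquad\Pi_j=\int S_j(u\otimes u):\nabla S_ju\,dx .
\]
The flux estimate of \cite{CCFS} states that $|\Pi_j|\les\sum_lK(j-l)\,2^l\|\Delta_lu\|_3^3$ for a fixed $K\in\ell^1(\mathbb Z)$; see also \cite[Section 3.1]{HLP}. So \eqref{Ons} gives $\int|\Pi_j|\,d\tau\to0$. By \eqref{H2}, $\rho\nabla\Phi$ lies in $L^{3/2}L^{9/7,1}$, where $S_j^2$ converges strongly to the identity. Since $u\in L^3L^{9/2,\infty}$, we obtain \eqref{kinetic}. With Lemma \ref{L:electro}(a), this proves case (ii).

Let $N=2$. Since $c(s)\in L^3$ for a.e.\ $s$, Lemma \ref{L:tail}(i) and \eqref{interp} give $c\in L^3(s,T;L^{9/5})$ for every $s>0$. This proves the identities between positive times.

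Suppose now that $c_0\in L^r$ with $r=6/5$. We have
\[
\int_0^\infty k^{r-2}\beta_k(n)\,dk=\frac{n^r}{r(r-1)^2},\qquad\int_0^\infty k^{r-2}(n-k)_+\,dk=\frac{n^r}{r(r-1)} .
\]
Integrate \eqref{level} in time and against $k^{r-2}dk$. Since $(n_1-n_2)(n_1^r-n_2^r)\ge|\rho|^{r+1}$, Tonelli's theorem gives
\begin{equation}\label{L65}
\sum_i\frac{\|n_i(t)\|_r^r}{D_i|z_i|}+\frac15\int_0^t\|\rho\|_{11/5}^{11/5}\,ds\le\sum_i\frac{\|n_i(0)\|_r^r}{D_i|z_i|}.
\end{equation}
By interpolation, $\|\rho\|_{9/5}^3\le\|\rho\|_{11/5}^{11/5}\|\rho\|_{6/5}^{4/5}$. Hence $\rho\in L^3(0,T;L^{9/5})$. It follows that \eqref{kinetic} holds with $s=0$ and that $\rho u\cdot\nabla\Phi$ is integrable up to $t=0$. The other terms in \eqref{electro} are integrable by Definition \ref{D:sol}. Finally, \eqref{L65}, weak continuity and uniform convexity imply that $c(s)\to c_0$ in $L^{6/5}$. Thus $\nabla\Phi(s)\to\nabla\Phi_0$ in $L^2$, and we may let $s\to0$ in \eqref{electro}. Adding \eqref{entropy} gives \eqref{ionic}.\qed

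\subsection{Proof of Theorem \ref{T:parabolic}}
Drop the index $i$ and put $b=u-Dz\nabla\Phi\in L^2L^4$. Then $\p_tc-D\Delta c=-\nabla\cdot(bc)$ with $bc\in L^2L^{4/3}$. Maximal regularity for the heat equation gives $\nabla c\in L^2L^{4/3}$. Consequently
\[
\nabla\cdot(bc)=b\cdot\nabla c+Dz\rho c\in L^1L^1 .
\]
Let $\beta\in C^2(\R)$ be convex with $\beta''$ compactly supported, and put $\gamma(r)=r\beta'(r)-\beta(r)$. Mollify the equation and test it with $\beta'$ of the mollified solution. The right side converges because it lies in $L^1$, and Fatou's lemma applies to the dissipation. Since $\int b\cdot\nabla\beta(c)\,dx=-Dz\int\rho\beta(c)\,dx$, we get
\begin{equation}\label{convex}
\int\beta(c)\,dx\Big|_0^t+D\int_0^t\!\!\int\beta''(c)|\nabla c|^2dx\,ds\le-Dz\int_0^t\!\!\int\rho\gamma(c)\,dx\,ds .
\end{equation}
By approximation we may take $\beta'(r)=T_K(r)=\max\{-K,\min\{r,K\}\}$, for which $\gamma=T_K^2/2$. Ladyzhenskaya's inequality and the bound on $c$ in $L^\infty L^2$ give
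\[
|z|\,\|\rho\|_2\|T_K(c)\|_4^2\le\|\nabla T_K(c)\|_2^2+C
\]
with $C$ independent of $K$. Letting $K\to\infty$ yields $c\in L^2H^1$. The mollified dissipation now converges, so \eqref{convex} is an equality. A second passage $K\to\infty$ gives \eqref{L2id}.

Suppose that $c_0\ge0$. Choose $\beta$ vanishing on $[0,\infty)$ with $\beta'=-1$ on $(-\infty,-1]$, and apply \eqref{convex} to $\epsilon\beta(\cdot/\epsilon)$. The corresponding $\gamma$ is $O(\epsilon)$, so $\int c^-(t)\,dx\le0$. Next let $\beta''$ increase to $1/r$ on $(0,\infty)$, with $\beta(1)=\beta'(1)=0$. Then $|\gamma(r)|\le|r-1|$, and \eqref{convex} gives $\sqrt c\in L^2H^1$. The last assertion follows from $\nabla\Phi\in L^\infty L^6$.\qed

\section{Uniqueness for the Nernst--Planck--Navier--Stokes equations}\label{S:NS}

From now on $\nu>0$.

\begin{Theorem}\label{T:unique}
There is $\delta_*>0$, depending only on $N,z_i,D_i,\nu$, such that the following holds with $\eta_*=\delta_*/(1+\sqrt\kappa)$. Let $(u,c)$ and $(\tilde u,\tilde c)$ be Leray--Hopf solutions on $[0,T]$ with the same data. Assume that $[c_0]<\eta_*$ and
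\begin{equation}\label{Serrin}
u\in L^p(0,T;L^q),\qquad\frac2p+\frac3q=1,\qquad3\le q\le\infty .
\end{equation}
\begin{enumerate}
\item[(i)] If $N=2$, the solutions coincide on $[0,T]$.
\item[(ii)] For any $N$, they coincide on $[0,\min\{\tau,T\}]$, where $\tau>0$ depends only on $c_0$ and the coefficients.
\item[(iii)] For any $N$, they coincide on $[0,T]$ if $c\in L^\infty L^{3/2,\infty}$ and $[c(t)]<\eta_*$ for every $t$. This is the case if $c\in L^\infty L^{3/2}$.
\end{enumerate}
\end{Theorem}

The endpoint $q=3$ needs a lemma. As in \cite{KS}, we identify $u$ with a locally constructed solution. The critical estimate below is that of Meyer and Yamazaki \cite{Meyer,Yam}.

\begin{Lemma}\label{L:endpoint}
There are $\delta_0,C>0$, depending only on $\nu$, with the following property. Let $(u,c)$ be a finite-energy solution with $u\in L^\infty L^3$. If $\sqrt\kappa\,[\nabla\Phi]_{3,[s,s+\tau]}<\delta\le\delta_0$, then $[u]_{3,[s,s+\tau']}\le C\delta$ for some $\tau'>0$.
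\end{Lemma}

\begin{proof}
Take $s=0$ and put $e=\sqrt\kappa\nabla\Phi$. Up to a gradient, the force in \eqref{NPc} is $\nabla\cdot(e\otimes e)$. On $[0,\tau']$, with $\tau'\le1$, let
\[
\mathcal BF(t)=\int_0^te^{\nu r\Delta}\PP\nabla\cdot F(t-r)\,dr,\qquad\|y\|_Y=\sup_t\|y(t)\|_{3,\infty}+\|y\|_{L^2H^1}.
\]
We have
\begin{equation}\label{Meyer}
\|\mathcal BF\|_Y\les\|F\|_{L^2L^2}+\|F_1\|_{L^\infty L^{3/2,\infty}}+\tau'^{1/4}\|F_2\|_{L^\infty L^2}\qquad\text{if }F=F_1+F_2 .
\end{equation}
The first and last terms come from the energy estimate and the $L^2$--$L^3$ heat estimate. For $F_1$ of norm one, split the integral at $r=h$. The part $r<h$ is $O(h^{1/2})$ in $L^{3/2,\infty}$, and the rest is $O(h^{-1/2})$ in $L^\infty$. Hence $|\{|\mathcal BF_1|>Ch^{-1/2}\}|\les h^{3/2}$ for every $h>0$, which is the required bound. By \eqref{Meyer} and \eqref{H1}, $\|\mathcal B(y\otimes y')\|_Y\les\|y\|_Y\|y'\|_Y$.

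By weak continuity, $u(0)\in L^3$. Choose a smooth divergence-free $b_0$ with $\|u(0)-b_0\|_3\le\delta$, and let $b=e^{\nu t\Delta}b_0$. We solve
\[
y=e^{\nu t\Delta}(u(0)-b_0)+\mathcal B\big(e\otimes e-(b+y)\otimes(b+y)\big).
\]
The field $e$ is the sum of a bounded field and one of norm at most $\delta$ in $L^\infty L^{3,\infty}$. Also $e\otimes e\in L^2L^2$, because $e\in L^2H^1$. By \eqref{Meyer}, the terms without $y$ have norm at most $C\delta+o(1)$ as $\tau'\to0$, and the operator linear in $y$ has norm $o(1)$. For small $\delta_0$ and $\tau'$, the contraction principle gives a solution with $\|y\|_Y\les\delta$.

The fields $v=b+y$ and $u$ solve the same forced Navier--Stokes problem. Both lie in $L^2H^1$ and have time derivative in $L^2H^{-1}$. So $w=u-v$ satisfies
\[
\tfrac12\tfrac d{dt}\|w\|_2^2+\nu\|\nabla w\|_2^2\le\|\nabla w\|_2\,\big\||v|w\big\|_2 .
\]
Since $[v]_{3,[0,\tau']}\les\delta$, \eqref{form} and Gr\"onwall's inequality give $u=v$ for small $\delta_0$.
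\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Take $\delta_*\le\eta_0$. Let $[0,s]$ be the largest interval on which the solutions coincide; it is closed by weak continuity. Suppose that $s$ is smaller than claimed. We apply Lemma \ref{L:tail} to both solutions, at time $0$ in cases (i) and (ii) and at time $s$ in case (iii). In each case we find an interval $I=[s,s+\tau_1]$ such that
\begin{equation}\label{small}
c,\tilde c\in L^\infty(0,s+\tau_1;L^{3/2,\infty}),\qquad[c]_I,\ [\tilde c]_I\le C_0\eta_* .
\end{equation}
We show that the solutions coincide slightly beyond $s$. Below, $C$ depends only on $N,z_i,D_i,\nu$.

\emph{Step 1: the velocities.} By \eqref{H1}, both electric forces lie in $L^2(0,s+\tau_1;H^{-1})$. By \eqref{Serrin} and the energy bounds, $u\otimes u\in L^2L^2$. Hence $u$ satisfies the kinetic energy equality. With Lemma \ref{L:electro}(b), this gives \eqref{EE} for $(u,c)$ on $[0,s]$. The solutions agree there, so $(\tilde u,\tilde c)$ satisfies the energy inequality starting from time $s$. Subtracting $\kappa$ times \eqref{ionic}, we obtain the kinetic energy inequality for $\tilde u$ on $I$, starting from $s$.

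Now test the equation for each velocity with $S_j^2$ of the other one. We may let $j\to\infty$, since $u\otimes u\in L^2L^2$ and $\tilde u\cdot\nabla\tilde u\in L^{p'}L^{q'}$. Combining the result with the two kinetic balances as in \cite{Serrin}, we find for $w=\tilde u-u$ and $t\in I$ that
\begin{equation}\label{relu}
\frac12\|w(t)\|_2^2+\nu\int_s^t\|\nabla w\|_2^2\le\int_s^t\!\!\int(w\cdot\nabla w)\cdot u-\kappa\int_s^t\!\!\int(\tilde\rho\nabla\tilde\Phi-\rho\nabla\Phi)\cdot w .
\end{equation}

\emph{Step 2: the concentrations.} Following \cite{HLP}, we compare them in $H^{-1}$. Let $d_i=\tilde c_i-c_i$, $\psi_i=(-\Delta)^{-1}d_i$ and $\phi=\sum_iz_i\psi_i$. By \eqref{interp} and \eqref{H1}, $\nabla\psi_i\in L^2H^1$ and $\p_t\nabla\psi_i\in L^2H^{-1}$ on $I$. Therefore
\begin{equation}\label{relc}
\frac12\frac d{dt}\|\nabla\psi_i\|_2^2+D_i\|d_i\|_2^2=\int\big(d_i(u-D_iz_i\nabla\Phi)+\tilde c_i(w-D_iz_i\nabla\phi)\big)\cdot\nabla\psi_i\,dx .
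\end{equation}
Set $V=(w,\sqrt\kappa\nabla\psi_1,\dots,\sqrt\kappa\nabla\psi_N)$ and $\mu=\min\{\nu,D_1,\dots,D_N\}$. We have $\tilde\rho\nabla\tilde\Phi-\rho\nabla\Phi=\tilde\rho\nabla\phi+\sum_iz_id_i\nabla\Phi$ and $\sqrt\kappa|d_i|\les|\nabla V|$. Adding $\kappa$ times the time integral of \eqref{relc} to \eqref{relu} gives
\begin{multline}\label{rel}
\frac12\|V(t)\|_2^2+\mu\int_s^t\|\nabla V\|_2^2\le C\int_s^t\!\!\int|u||V||\nabla V|\\
+C(1+\sqrt\kappa)\int_s^t\!\!\int\Big(|\nabla\Phi||V||\nabla V|+\sum_i\tilde c_i|V|^2\Big).
\end{multline}

\emph{Step 3: absorption.} By \eqref{small} and \eqref{form}, the second line of \eqref{rel} is at most $\int_s^t(C\delta_*\|\nabla V\|_2^2+M\|V\|_2^2)$ for some $M<\infty$. The same bound holds for the term with $u$, with $M$ replaced by an integrable function of time. If $q>3$, this follows from $\||u|V\|_2\les\|u\|_q\|V\|_2^{1-3/q}\|V\|_{H^1}^{3/q}$ and Young's inequality. If $q=3$, it follows on a shorter interval from Lemma \ref{L:endpoint} and \eqref{form}, because $\sqrt\kappa[\nabla\Phi]_{3,I}\le C\delta_*$. For small $\delta_*$ the gradient terms are absorbed. Gr\"onwall's inequality then gives $V=0$ to the right of $s$, a contradiction.
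\end{proof}

\section{Non-uniqueness above the threshold}\label{S:non}

Identify $\T^3$ with the cube $\Omega=[-\frac12,\frac12)^3$, and let $B=\{|x|<\frac14\}$.

\begin{Theorem}\label{T:nonunique}
Let $N,z_i,D_i$ and $\nu>0$ be given. There are $\kappa_*,C_*,T>0$ such that, for every $\kappa\ge\kappa_*$, the system \eqref{NP} has a continuum of distinct Leray--Hopf solutions on $[0,T]$ with the same finite-energy data
\[
u_0=0,\qquad c_{1,0}=\frac{C_*}{\sqrt\kappa}\,\frac{\one_B}{|x|^2},\qquad c_{2,0},\dots,c_{N,0}\ \text{positive constants}.
\]
Each solution is smooth for $t>0$, satisfies the energy equality \eqref{EE}, and satisfies \eqref{Serrin} for every $q\in[3,\infty]$.
\end{Theorem}

\begin{Remark}
These data belong to $L^r$ for every $r<3/2$, and $[c_0]=(4\pi/3)^{2/3}C_*\kappa^{-1/2}$. The theorem includes the case $N=2$, $z_1=-z_2=1$, $D_1=D_2$. By rescaling time, one may instead fix $\kappa$ and make $\nu$ and the $D_i$ small with fixed ratios.
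\end{Remark}

The mechanism is a Rayleigh--Taylor instability. A radial cloud of charge exerts a gradient force, so the fluid can remain at rest. However, the field points outward while the charge density decreases outward, and this stratification is unstable.

\subsection{Integral formulation}
Put $\ve=\kappa^{-1/2}$, $\theta_i=\sqrt\kappa z_ic_i$, $\varrho=\sum_i\theta_i$ and $e=\nabla(-\Delta)^{-1}\varrho$. Then \eqref{NP} becomes
\begin{gather}
\p_tu-\nu\Delta u=\PP G_0,\qquad\p_t\theta_i-D_i\Delta\theta_i=\nabla\cdot G_i,\label{lin}\\
G_0=-u\cdot\nabla u-\varrho e,\qquad G_i=\theta_i(\ve D_iz_ie-u).\label{nonlin}
\end{gather}
Let $U$ denote the list $(u,\nabla u,\theta_1,\dots,\theta_N,e)$. For a set $\omega$, define
\[
\|U\|_{X(\omega)}=\|u\|_{L^6(\omega)}+\|\nabla u\|_{L^2(\omega)}+\sum_i\|\theta_i\|_{L^2(\omega)}+\|e\|_{L^6(\omega)}.
\]
We write \eqref{nonlin} as $G=Q_\ve(U,U)$, where $Q_\ve$ is a pointwise symmetric bilinear form. It is bounded from $X(\omega)\times X(\omega)$ to $L^{3/2}(\omega)$, and $Q_\ve-Q_0$ has norm $O(\ve)$.

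For $M=\R^3$ or $\T^3$, let $E_M(\tau)G$ be the list generated by $u=e^{\nu\tau\Delta}\PP G_0$ and $\theta_i=e^{D_i\tau\Delta}\nabla\cdot G_i$. The solution of \eqref{lin} with zero data is
\[
\mathcal I_MG(t)=\int_0^tE_M(t-s)G(s)\,ds .
\]
For $0<\tau\le1$, the heat estimates give
\begin{equation}\label{heat}
\|E_M(\tau)G\|_{X(M)}\les\tau^{-3/4}\|G\|_{3/2}.
\end{equation}
We also have, for $G\in L^{3/2}(\R^3)$,
\begin{equation}\label{local}
\|E_{\T^3}(\tau)\one_\Omega G-E_{\R^3}(\tau)G\|_{X(B)}+\|E_{\T^3}(\tau)\one_BG-E_{\R^3}(\tau)\one_BG\|_{X(\Omega)}\les\|G\|_{3/2}.
\end{equation}
Indeed, all kernels involved are derivatives of the heat flow of Green's function. The periodic Green function differs from $1/(4\pi|x|)$ by a function that is smooth in $(-1,1)^3$. So the periodic and whole-space kernels differ by a bounded function on $\Omega-B\subset[-\frac34,\frac34]^3$, uniformly in $\tau\le1$. The contribution to $B$ from outside $\Omega$ is bounded because the whole-space kernels are $O(|x|^{-3})$ for $|x|\ge\frac14$. The same comparison applies to the linear evolution of initial data supported in $B$.

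On $\R^3$ let
\[
h(t)=e^{D_1t\Delta}|x|^{-2}=t^{-1}\Theta(x/\sqrt t).
\]
The profile $\Theta$ is smooth, radial and non-increasing, and $h$ is comparable to $(|x|+\sqrt t)^{-2}$. For $A>0$, let $\bar U_0$ be the list generated by $\theta_1=Ah$, with $u$ and the other $\theta_i$ equal to zero. Since radial vector fields are gradients, $\bar U_0$ solves \eqref{lin}--\eqref{nonlin} with $\ve=0$. Also $\|\bar U_0(t)\|_{X(\R^3)}=Ct^{-1/4}$. The linearization about $\bar U_0$, in terms of the source $G$, is
\[
\mathcal Kg=2Q_0(\bar U_0,\mathcal I_{\R^3}g).
\]

\subsection{The linearized problem}
We find an instability of the non-diffusive problem and transfer it to the diffusive one by taking $A$ large. This last device comes from \cite{ABC}.

\begin{Lemma}\label{L:unstable}
For $A$ sufficiently large, there are $\lambda\in\mathbb C$ with $\Re\lambda>1$ and a complex-valued $g$ such that $g=\mathcal Kg$ and $\|g(t)\|_{3/2}=t^{\Re\lambda-1/2}$ for all $t>0$.
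\end{Lemma}

\begin{proof}
Use the radius $r$ and the polar angle $\varphi$. Let $\mathcal H_1\subset L^2(\R^3)$ consist of the functions $f(r)\cos\varphi$. Let $\mathcal H_2\subset L^2(\R^3)^3$ consist of the divergence-free fields of the form
\[
v=a(r)\cos\varphi\,\mathbf e_r+b(r)\sin\varphi\,\mathbf e_\varphi,\qquad(r^2a)'=-2rb .
\]
These are the functions $m(x)\cdot\mathbf e_3$ and the divergence-free fields $M(x)\mathbf e_3$ in which the vector $m$ and the matrix $M$ are $O(3)$-equivariant. Operators commuting with $O(3)$ preserve these forms.

By Gauss's law, $\nabla(-\Delta)^{-1}\Theta=-\Gamma(r)\mathbf e_r$ with $\Gamma$ positive and bounded. Define the bounded operators
\begin{align*}
L_1&:\mathcal H_2\to\mathcal H_1,&L_1v&=v\cdot\nabla\Theta=\Theta'a\cos\varphi,\\
L_2&:\mathcal H_1\to\mathcal H_2,&L_2\vartheta&=\PP\big(-\vartheta\,\Gamma\mathbf e_r+\Theta\nabla(-\Delta)^{-1}\vartheta\big).
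\end{align*}
The operator $L_1$ is compact, because the divergence constraint bounds $a$ in $H^1_{\rm loc}(0,\infty)$ and $\Theta'$ vanishes at $0$ and at $\infty$. Since $L_1v=\nabla\cdot(\Theta v)$, an integration by parts gives
\[
\langle L_2L_1v,v\rangle=\int|\Theta'|\,\Gamma\,|a|^2\cos^2\varphi\,dx-\|L_1v\|_{\dot H^{-1}}^2 .
\]
This form is real, so the compact operator $L_2L_1$ is self-adjoint. Take $a=a_0(r)\sin(nr)$, where $a_0\ne0$ is smooth and compactly supported in $\{\Theta'<0\}$, and determine $b$ from the constraint. As $n\to\infty$, the first term tends to a positive limit and the second tends to zero. Hence $L_2L_1$, and therefore $L_1L_2$, has an eigenvalue $\mu_0^2$ with $\mu_0>0$.

We look for a list $V$ generated by $\theta_1=t^{\lambda-1}\vartheta(x/\sqrt t)$ and $u=t^{\lambda-1/2}v(x/\sqrt t)$, with the other $\theta_i$ equal to zero. By scaling, the equation $V=\mathcal I_{\R^3}\,2Q_0(\bar U_0,V)$ reads
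\begin{equation}\label{eig}
\vartheta=-AR_1(\lambda)L_1v,\qquad v=-AR_2(\lambda)L_2\vartheta,\qquad R_j(\lambda)=\int_0^\infty e^{-\lambda\sigma}W_j(\sigma)\,d\sigma,
\end{equation}
where
\[
W_1(\sigma)f=e^\sigma e^{D_1(1-e^{-\sigma})\Delta}[f(e^{\sigma/2}\cdot)],\qquad W_2(\sigma)f=e^{\sigma/2}e^{\nu(1-e^{-\sigma})\Delta}[f(e^{\sigma/2}\cdot)].
\]
On $L^2$ we have $\|W_j(\sigma)\|\le e^{\sigma/4}$. Both $W_j(\sigma)$ and its adjoint tend strongly to the identity as $\sigma\to0$. Moreover $AR_j(A\mu)=\int_0^\infty e^{-\mu\sigma}W_j(\sigma/A)\,d\sigma$. Since $L_1$ is compact, it follows that
\[
F_A(\mu):=A^2R_1(A\mu)L_1R_2(A\mu)L_2\longrightarrow\mu^{-2}L_1L_2\qquad(A\to\infty)
\]
in operator norm, locally uniformly in $\Re\mu>0$.

Choose a closed disc in this half-plane, centred at $\mu_0$, on whose boundary $I-\mu^{-2}L_1L_2$ is invertible. Suppose that $I-F_A$ were invertible on the whole disc along a sequence $A\to\infty$. The inverses would be uniformly bounded on the boundary, and hence at $\mu_0$ by the maximum principle. Then $I-\mu_0^{-2}L_1L_2$ would be invertible, which is false. So for all large $A$ the compact operator $F_A(\mu)$ has the eigenvalue $1$ for some $\mu$ in the disc. This gives a nonzero solution of \eqref{eig} with $\lambda=A\mu$ and $\Re\lambda>1$.

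As $R_2(\lambda)$ maps $L^2$ to $H^1$, we have $V(1)\in X(\R^3)$. Put $g=2Q_0(\bar U_0,V)$. Then $V=\mathcal I_{\R^3}g$, so $g\ne0$ and $g=\mathcal Kg$. Scaling and normalization give the stated norm.
\end{proof}

Fix such an $A$. From here on, constants may depend on $A$ and the coefficients, but not on $\ve,T\le1$. For $\gamma>0$, let $Z$ be the space with norm
\[
\|g\|_Z=\operatorname*{ess\,sup}_{0<t\le T}\ t^{1/2-\gamma}\|g(t)\|_{L^{3/2}(\R^3)} .
\]
By \eqref{heat}, $\|\mathcal I_{\R^3}g(t)\|_{X(\R^3)}+\|\mathcal I_{\T^3}\one_\Omega g(t)\|_{X(\Omega)}\les t^{\gamma-1/4}\|g\|_Z$.

\begin{Lemma}\label{L:inverse}
There is $\gamma\in(0,\frac14)$ such that $I-\mathcal K$ has a right inverse $\mathcal R$ on $Z$ with norm bounded independently of $T$. Moreover, the kernel of $I-\mathcal K$ contains a real element $g_*$ with $\|g_*\|_Z=1$.
\end{Lemma}

\begin{proof}
For $g_*$, take a multiple of the real or imaginary part of the function in Lemma \ref{L:unstable}.

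Write $g(t,x)=t^{-3/2}\tilde g(\log t,x/\sqrt t)$, so that $\|g\|_Z=\sup_{\tau\le\log T}e^{-\gamma\tau}\|\tilde g(\tau)\|_{3/2}$. In these variables $\mathcal K$ is the convolution $\int_0^\infty\mathsf k(\sigma)\tilde g(\tau-\sigma)\,d\sigma$, where
\[
\mathsf k(\sigma)f=2e^{-\sigma/2}Q_0\big(\bar U_0(1),E_{\R^3}(1-e^{-\sigma})\Lambda_\sigma f\big),\qquad\Lambda_\sigma f=e^\sigma f(e^{\sigma/2}\cdot).
\]
The map $\Lambda_\sigma$ is an isometry of $L^{3/2}$, so $\|\mathsf k(\sigma)\|\les e^{-\sigma/2}(1-e^{-\sigma})^{-3/4}$. Each $\mathsf k(\sigma)$ is compact on $L^{3/2}$, because $E_{\R^3}$ is smoothing and $\bar U_0(1)\in X(\R^3)$. Compactness and the strong continuity of $\Lambda_\sigma^*$ make $\mathsf k$ norm continuous for $\sigma>0$.

The Laplace transform $\hat{\mathsf k}(\lambda)$ is therefore compact and holomorphic for $\Re\lambda>-\frac12$. It tends to zero as $|\lambda|\to\infty$ with $\Re\lambda\ge0$. By the analytic Fredholm theorem, $I-\hat{\mathsf k}(\lambda)$ fails to be invertible at only finitely many points with $\Re\lambda\ge0$. Choose $\gamma\in(0,\frac14)$ so that none of them lies on the line $\Re\lambda=\gamma$.

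We now use the argument of Wiener's lemma, whose operator-valued form goes back to \cite{BP}. Extend $e^{-\gamma\sigma}\mathsf k(\sigma)$ by zero to $\R$ and write it as $\mathsf k_1+\mathsf k_2$, with $\mathsf k_1\in C_c^\infty$ and $\|\mathsf k_2\|_{L^1}<1$. Let $m(\xi)=(I-\hat{\mathsf k}(\gamma+i\xi))^{-1}$. This function is smooth with bounded derivatives. In terms of the Fourier transforms of $\mathsf k_1$ and $\mathsf k_2$,
\[
m=(I-\hat{\mathsf k}_2)^{-1}(I+\hat{\mathsf k}_1m).
\]
The first factor is a Neumann series, and $\hat{\mathsf k}_1m$ is a Schwartz function. Hence $m-I$ is the Fourier transform of an integrable operator-valued kernel. It follows that $I-\mathsf k*$ is invertible on the space of functions bounded by $e^{\gamma\tau}$ on the whole line. To define $\mathcal R$, extend by zero beyond $\log T$, invert, and restrict. This is a right inverse because $\mathcal K$ involves only earlier times.
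\end{proof}

\subsection{Proof of Theorem \ref{T:nonunique}}
\emph{Step 1: a radial solution for small $\ve$.} Consider the Banach space of radial functions $\theta=t^{-1}\vartheta(x/\sqrt t)$ with norm $\sup|\theta|/h$. In its unit ball, Gauss's law gives $|\nabla(-\Delta)^{-1}\theta|\les(|x|+\sqrt t)^{-1}$. For $\theta,\theta'$ in this ball, the Gaussian bound on the gradient of the heat kernel then gives
\[
\Big|\int_0^te^{D_1(t-s)\Delta}\nabla\cdot\big(\theta\nabla(-\Delta)^{-1}\theta'\big)ds\Big|\les\int_0^t\frac{h(2t-s)}{\sqrt{(t-s)s}}\,ds\les h(t).
\]
For small $\ve$, the contraction principle provides a radial solution of
\[
\bar\theta=Ah+\ve D_1z_1\int_0^te^{D_1(t-s)\Delta}\nabla\cdot\big(\bar\theta\nabla(-\Delta)^{-1}\bar\theta\big)ds,\qquad|\bar\theta-Ah|\les\ve h .
\]
Let $\bar U_\ve$ be the list generated by $\theta_1=\bar\theta$, with $u$ and the other $\theta_i$ equal to zero, and let $\bar G=Q_\ve(\bar U_\ve,\bar U_\ve)$. The components of $\bar G$ are radial vector fields, so $\PP\bar G_0=0$ and $\bar U_\ve=\bar U_0+\mathcal I_{\R^3}\bar G$. Moreover,
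\begin{equation}\label{bg}
\|\bar U_\ve-\bar U_0\|_{X(\R^3)}\les\ve t^{-1/4},\qquad\|\bar U_\ve\|_{X(\R^3\setminus B)}\les1,\qquad|\bar G|\les(|x|+\sqrt t)^{-3}.
\end{equation}

\emph{Step 2: an approximate periodic solution.} Take the data $u_0=0$ and $\theta_1(0)=A|x|^{-2}\one_B$, so that $C_*=A/z_1$. For $i\ge2$ let $\theta_i(0)$ be a constant with the sign of $z_i$, chosen so that the total charge vanishes. This is possible since $z_2<0$. Let $U^{\rm lin}$ be the solution of \eqref{lin} on $\T^3$ with these data and $G=0$, and set
\[
W=U^{\rm lin}+\mathcal I_{\T^3}(\one_B\bar G).
\]
The velocity of $W$ vanishes, since $\one_B\bar G_0$ is the gradient of a radial function that is constant outside $B$. We claim that
\begin{equation}\label{approx}
\|W(t)-\bar U_\ve(t)\|_{X(\Omega)}\les1\qquad\text{for }t\le1.
\end{equation}
For the data and sources supported in $B$, this follows from \eqref{local} and the comment after it, as $\|\bar G(t)\|_{3/2}\les t^{-1/2}$. The remaining data, namely the constants on $\T^3$ and $A|x|^{-2}\one_{\R^3\setminus B}$ on $\R^3$, are in $L^2$. The remaining source $\one_{\R^3\setminus B}\bar G$ is bounded in $L^{3/2}$. They all contribute $O(1)$, the last one by \eqref{heat}.

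\emph{Step 3: exact solutions.} For $g\in Z$, put
\[
U_g=W+\mathcal I_{\T^3}(\one_\Omega g),\qquad\mathcal N(g)=\one_\Omega Q_\ve(U_g,U_g)-\one_B\bar G .
\]
If $g=\mathcal N(g)$, then $U_g$ is a mild solution of \eqref{lin}--\eqref{nonlin} on $\T^3$ with the chosen data. In that case $U_g$ determines $g$.

By \eqref{bg} and \eqref{approx}, $\|\mathcal N(0)(t)\|_{3/2}\les t^{-1/4}$, so $\|\mathcal N(0)\|_Z\les T^{1/4-\gamma}$. The quadratic part of $\mathcal N$ has norm $O(T^\gamma)$ on $Z$. We compare its linear part $2\one_\Omega Q_\ve(W,\mathcal I_{\T^3}\one_\Omega g)$ with $\mathcal Kg$ in operator norm.
\begin{itemize}
\item Replacing $Q_\ve$ and $W$ by $Q_0$ and $\bar U_0$ costs $O(\ve+T^{1/4})$, by \eqref{bg} and \eqref{approx}.
\item Restricting both operators to $B$ costs $O(T^{1/4})$, since $\|\bar U_0\|_{X(\R^3\setminus B)}\les1$.
\item On $B$, replacing $\mathcal I_{\T^3}\one_\Omega$ by $\mathcal I_{\R^3}$ costs $O(T^{3/4})$, by \eqref{local}.
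\end{itemize}
Hence $\mathcal N-\mathcal K$ has Lipschitz constant $O(\ve+T^\gamma)$ on the unit ball of $Z$. Fix $T$ small and let $\ve$ be small. For each $\alpha\in[-\frac12,\frac12]$, the equation
\[
g=\alpha g_*+\mathcal R(\mathcal N-\mathcal K)(g)
\]
then has a solution in the unit ball. Applying $I-\mathcal K$ shows that $g=\mathcal N(g)$. Since $g$ determines $\alpha$, different values of $\alpha$ give different solutions $U_g$.

\emph{Step 4: properties of the solutions.} We have $\|U_g(t)\|_{X(\Omega)}\les t^{-1/4}$. The space $X$ is subcritical, so the usual parabolic bootstrap on $[t/2,t]$ shows that $U_g$ is smooth for $t>0$, with the scale-invariant bound $\|\nabla u(t)\|_\infty\les t^{-1}$. Since $W$ has no velocity,
\[
\|u(t)\|_3\les\int_0^t(t-s)^{-1/2}s^{\gamma-1/2}ds\les t^\gamma .
\]
The Gagliardo--Nirenberg inequality gives $\|u(t)\|_\infty\les t^{(\gamma-1)/2}$. By interpolation, $\|u(t)\|_q\les t^{\gamma/2-1/p}$ for every pair $(p,q)$ in \eqref{Serrin}. So $u$ belongs to all these classes.

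By \eqref{bg}, $\|\one_B\bar G+\one_\Omega g\|_{4/3}\les t^{-3/8}+t^{\gamma-1/2}$. Duhamel's formula therefore gives $c(t)\to c_0$ in $L^{4/3}$ as $t\to0$. For $t>0$, Kato's inequality shows that $\int c_i^-\,dx$ is non-increasing. It tends to zero as $t\to0$, so $c_i\ge0$. The strong maximum principle then gives $c_i>0$ for $t>0$.

Smooth positive solutions satisfy the energy equality between positive times. The convergence of $c(t)$ in $L^{4/3}$ and of $u(t)$ in $L^3$ implies that $\mathcal E(t)\to\mathcal E(0)$. Hence \eqref{EE} holds, and $\mathcal D$ is integrable. Finally, expanding the squares gives
\[
\mathcal D_{\rm ion}\ge\min_iD_i\,\Big(2\|\rho\|_2^2+\sum_i\big(4\|\nabla\sqrt{c_i}\|_2^2+z_i^2\|\sqrt{c_i}\nabla\Phi\|_2^2\big)\Big).
\]
So all the bounds in Definition \ref{D:sol} hold.\qed

\end{document}
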